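\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\calh}{\mathcal{H}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\Uad}{\mathcal{U}_{ad}}
\newcommand{\FC}{\mathcal{F}C_b^2(H)}
\newcommand{\scrf}{\mathscr{F}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Optimal feedback controls on Hilbert spaces]
{Optimal feedback controls for stochastic equations on Hilbert spaces: a short proof}
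\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Barbu, R\"ockner and Zhang on the existence of
optimal feedback controls, and on their first-order condition, for nonlinear stochastic
equations on a Hilbert space $H$. One energy inequality, with the forcing term measured in a
negative norm, shows that the solution of the Kolmogorov equation depends continuously on the
control. The argument covers every cost in $L^2(H,\nu)$ and needs no symmetry. We also show
that a continuity property of the control operator, which the original proof uses but does not
list as a hypothesis, cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a real separable Hilbert space with norm $|\cdot|_H$ and inner product
$\la\cdot,\cdot\ra$. This paper deals with the feedback control of the formal equation
\begin{align}\label{SDE}
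 dX(t)=A(X(t))dt+Q^{\frac12}Bu(X(t))dt+Q^{\frac12}dW(t),\qquad X(0)=x\in H .
\end{align}
The drift is $A=\widetilde A+F$, where $\widetilde A$ is linear, self-adjoint and
m-dissipative, and $F:D(F)\subseteq H\to H$ may be nonlinear. The noise $W$ is a cylindrical
Wiener process. The operator $Q$ is bounded, and $Qe_i=q_ie_i$ with $q_i\ge0$ for an
orthonormal basis $\{e_i\}\subseteq D(\widetilde A)$. We are given an infinitesimally invariant
probability measure $\nu$ for the uncontrolled equation, a bounded linear operator $B$ on
$L^\infty(H;H,\nu)$, and numbers $\rho,T>0$. The controls range over
\[
 \Uad=\{u:H\to H;\ u\text{ is $\nu$-measurable},\ |u|_H\le\rho\}.
\]
For $g\in L^2(H,\nu)$, the problem is
\begin{equation}\tag{$P$}
 {\rm Min}\Big\{\int_0^T\!\!\int_H\bbe_x\,g(X^u(t))\,\nu(dx)dt;\ u\in\Uad\Big\},
\end{equation}
where $X^u$ solves the martingale problem for \eqref{SDE}. Neither $F$ nor $g$ has to be
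continuous, and $g$ need not be convex.

Barbu, R\"ockner and Zhang \cite{BRZ20}, developing an idea of Barbu \cite{B20}, studied $(P)$
through the Kolmogorov equation
\begin{align}\label{KE}
 \frac{d\vf}{dt}=N\vf+\la Bu,Q^{\frac12}D\vf\ra,\qquad \vf(0)=g,
\end{align}
in which $N$ is the generator of the uncontrolled equation on $L^2(H,\nu)$. In terms of its
solution $\vf^u$, the problem becomes
\begin{equation}\tag{$P^*$}
 {\rm Min}\Big\{\Phi(u):=\int_0^T\!\!\int_H\vf^u(t,x)\,\nu(dx)dt;\ u\in\Uad\Big\}.
\end{equation}
Their main result \cite[Theorem 2.13]{BRZ20} gives an optimal control for $g\in D(N)$, if
either $Q^{1/2}B$ or the embedding of $W^{1,2}(H,\nu)$ into $L^2(H,\nu)$ is compact. For
symmetric $N$ it allows all $g\in L^2(H,\nu)$ and includes a first-order condition.

The difficulty is the product in \eqref{KE}: along a minimizing sequence, both factors are at
first known to converge only weakly. In \cite{BRZ20} the weak limit of the states is
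identified by a monotonicity argument of Minty type. This takes four separate passages to the
limit, the Aubin--Lions theorem, and a proof that the limit lies in $L^2(0,T;D(N))$. The
argument is then run again in a variational setting for the symmetric case.

We take no weak limit of states. If $u_n\to u$ weakly-star, then $\vf^u-\vf^{u_n}$ solves the
Kolmogorov equation for $u_n$ with the forcing term $\la B(u-u_n),Q^{1/2}D\vf^u\ra$, whose
second factor \emph{does not depend on $n$}. The energy inequality involves this term only
through the norm dual to that of $W^{1,2}(H,\nu)$, and in that norm it tends to zero under
either compactness assumption. Hence $\vf^{u_n}\to\vf^u$ strongly. This is Lemma
\ref{Lem-Stab}, and it replaces all the steps listed above. Together with Duhamel's formula it
also gives the first-order condition. Both conclusions hold for all $g\in L^2(H,\nu)$, whether
or not $N$ is symmetric.

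The tools are classical. Weak-to-strong continuity of the state in bilinear control goes back
to Ball, Marsden and Slemrod \cite[Theorem 3.6]{BMS82}, for scalar controls depending on time.
Closest to our argument are the papers of Ani\c{t}a and Di Persio \cite{AD25,AD26}, who apply
an energy estimate to the difference of two Fokker--Planck equations on $\bbr^d$. Their control
acts through a smoothing operator, so their coefficients converge pointwise. Here the
coefficients may converge only weakly, and $N$ need not come from a coercive form.

The remaining steps follow the route of \cite{BRZ20}: a Neumann series for the controlled
generator, Girsanov's theorem, the core argument of \cite[Theorem 8.3]{DR02}, and the theory of
Dirichlet forms \cite{MR92} for the process in the symmetric case. We prove what we need of
them, and no result of \cite{BRZ20} is used in the proofs.

\medskip
{\bf Notation.} The space $\mathcal{F}C_b^k(H)$ consists of the functions
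$\phi(\la x,e_1\ra,\dots,\la x,e_n\ra)$ with $n\ge1$ and $\phi\in C_b^k(\bbr^n)$. We write $D$
for the Fr\'echet derivative and $\partial_i$ for the derivative along $e_i$. We put
$\calh=L^2(H,\nu)$, and use $(\cdot,\cdot)$ and $\|\cdot\|$ both in $\calh$ and in
$L^2(H;H,\nu)$. The number $r$ is $\rho$ times the operator norm of $B$. We always choose Borel
versions, with $|Bu|_H\le r$ everywhere.

\section{Statement of the main results}\label{Sec-Main}

Put $a_i(x)=\la x,\widetilde Ae_i\ra+\la F(x),e_i\ra$. For $\psi\in\FC$, define
\[
 N_0\psi=\sum_i\big(\tfrac12q_i\partial_i^2\psi+a_i\partial_i\psi\big),\qquad
 \nabla\psi=Q^{\frac12}D\psi .
\]
The following three hypotheses are those of \cite{BRZ20}.
\begin{enumerate}
\item[(H1)] The Borel probability measure $\nu$ satisfies:
 \begin{enumerate}
 \item[(i)] $\nu(D(F))=1$, $F$ is $\nu$-measurable, and
 $\int_H(|x|_H^2+|F(x)|_H^2)\,\nu(dx)<\infty$;
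 \item[(ii)] $\int_HN_0\psi\,d\nu=0$ for all $\psi\in\FC$;
 \item[(iii)] $(1-N_0)(\FC)$ is dense in $\calh$.
 \end{enumerate}
\item[(H2)] If $u_n\to u$ weakly-star in $\Uad$, then $Q^{1/2}Bu_n\to Q^{1/2}Bu$ strongly in
$L^2(H;H,\nu)$.
\item[(H3)] The operator $(Q^{1/2}D,\mathcal{F}C_b^1(H))$ is closable from $\calh$ to
$L^2(H;H,\nu)$, and the domain $\calv=W^{1,2}(H,\nu)$ of its closure embeds compactly into
$\calh$.
\end{enumerate}
Along with (H3) we use a continuity property, which holds for $B=Id$ and for every weakly-star
continuous $B$.
\begin{enumerate}
\item[(B)] If $u_n\to u$ weakly-star in $\Uad$, then $Q^{1/2}Bu_n\to Q^{1/2}Bu$ weakly in
$L^2(H;H,\nu)$.
\end{enumerate}
The proof of \cite[Theorem 2.5]{BRZ20} also uses weak-star continuity of $B$, and infers it
from boundedness. That inference is not valid, and Remark \ref{Rem-B} shows that existence can
fail under (H3) if (B) is dropped.

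From now on (H1) is in force. Integrating $N_0(\psi^2)=2\psi N_0\psi+|\nabla\psi|_H^2$ gives
$(N_0\psi,\psi)=-\frac12\|\nabla\psi\|^2$. By (H1)(iii) and the Lumer--Phillips theorem
\cite[Section 1.4]{P83}, the closure $N$ of $N_0$ generates a contraction semigroup $S_t$ on
$\calh$. (In \cite{BRZ20} this closure is called $N_2$.) The same identity shows that $\nabla$
is continuous for the graph norm. So $\nabla$ extends to $D(N)$, and
\begin{align}\label{IBP}
 (N\psi,\psi)=-\tfrac12\|\nabla\psi\|^2,\qquad\psi\in D(N).
\end{align}
For $u\in\Uad$, $\psi\in D(N)$ and $h\in\calh$, set
\begin{gather*}
 N^u\psi=N\psi+\la Bu,\nabla\psi\ra,\qquad \|\psi\|_1^2=\|\psi\|^2+\|\nabla\psi\|^2,\\
 \|h\|_{-1}=\sup\{(h,f);\ f\in D(N),\ \|f\|_1\le1\}\le\|h\| .
\end{gather*}
These definitions do not require $\nabla$ to be closable. If it is closable, then
$D(N)\subseteq\calv$ and $\|\cdot\|_1$ is the norm of $\calv$.

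\begin{proposition}\label{Prop-Energy}
For $u\in\Uad$, the operator $(N^u,D(N))$ generates a $C_0$-semigroup $S_t^u$ on $\calh$. Its
graph norm is equivalent to that of $N$, so $\FC$ is a core. If
$w\in C^1([0,T];\calh)\cap C([0,T];D(N))$ and $w'=N^uw+h$, then
\begin{align}\label{Energy}
 \|w\|_T^2:=\sup_{t\le T}\|w(t)\|^2+\int_0^T\|\nabla w\|^2dt
 \le C\Big(\|w(0)\|^2+\int_0^T\|h\|_{-1}^2dt\Big),
\end{align}
where $C$ depends only on $T$ and $r$.
\end{proposition}

The solution of \eqref{KE} is $\vf^u(t)=S_t^ug$. By \eqref{Energy} with $h=0$, the map
$g\mapsto\nabla\vf^u$ extends from $D(N)$ to a bounded map
$\calh\to L^2(0,T;L^2(H;H,\nu))$. With this meaning of the gradient,
\begin{align}\label{Unif}
 \|\vf^u\|_T^2\le C\|g\|^2,\qquad g\in\calh,\ u\in\Uad .
\end{align}
The adjoint state is the mild solution of $p'=-(N^u)^*p-1$, $p(T)=0$, that is,
\[
 p^u(t)=\int_t^T(S^u_{s-t})^*1\,ds .
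\]
By the \emph{symmetric case} we mean that $N=N^*$ and $(Q^{1/2}D,\mathcal{F}C_b^1(H))$ is
closable. In that case $\vf^u$ and $p^u$ are the variational solutions used in \cite{BRZ20}
(see Subsection \ref{Sub-Var}). So the next theorem covers Theorems 2.5, 2.7 and 2.8 of that
paper.

\begin{theorem}[Kolmogorov equations]\label{Thm-KE}
Assume {\rm(H1)} and let $g\in L^2(H,\nu)$.
\begin{enumerate}
\item[(i)] If {\rm(H2)} holds, or if {\rm(H3)} and {\rm(B)} hold, then $(P^*)$ has an optimal
control.
\item[(ii)] Every optimal control $u_*$ of $(P^*)$ satisfies
\begin{align}\label{Nec}
 \int_H\Big\la B(u-u_*),\int_0^Tp^{u_*}\,\nabla\vf^{u_*}dt\Big\ra d\nu\ge0,
 \qquad u\in\Uad .
\end{align}
\end{enumerate}
\end{theorem}

We now return to \eqref{SDE}. A \emph{process} will mean a conservative Markov process
$(\Omega,\scrf,(\scrf_t),(X(t))_{t\ge0},(\bbp_x)_{x\in H_0})$ on $H_0={\rm supp}(\nu)$, with
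$X(0)=x$ $\bbp_x$-a.s., whose coordinates $X_i=\la X,e_i\ra$ have continuous paths. Its
transition semigroup $P_t$ is \emph{given by} $S_t^u$ if $P_tf=S_t^uf$ $\nu$-a.e.\ for every
$t\ge0$ and every Borel $f\in\calh$. We use the notion of solution from
\cite[Definition 2.9]{BRZ20}.

\begin{definition}\label{Def-MP}
A process solves the martingale problem for $u\in\Uad$ if
\begin{enumerate}
\item[(a)] for some $c,\varepsilon>0$, we have $\|P_tf\|\le c\|f\|$ for all $f\in C_b(H)$ and
$t<\varepsilon$;
\item[(b)] for $\nu$-a.e.\ $x$, the integrals $\int_0^t|a_i(X(s))|ds$ are $\bbp_x$-a.s.\
finite, and $\psi(X(t))-\int_0^tN^u\psi(X(s))ds$ is an $(\scrf_t)$-martingale under $\bbp_x$
for all $\psi\in\FC$.
\end{enumerate}
The problem is well posed if it has a solution, and any two solutions have the same finite
dimensional distributions for $\nu$-a.e.\ $x$.
\end{definition}

Outside the symmetric case we assume, as in \cite{BRZ20}:
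\begin{enumerate}
\item[(H1)$'$] The martingale problem for $u=0$ is well posed.
\end{enumerate}

\begin{theorem}[Stochastic equations]\label{Thm-SDE}
Assume {\rm(H1)}, and assume either {\rm(H1)$'$} or the symmetric case. Let $g\in L^2(H,\nu)$.
Then the martingale problem is well posed for every $u\in\Uad$. If {\rm(H2)} holds, or if
{\rm(H3)} and {\rm(B)} hold, then $(P)$ has an optimal control. In particular, $B=Id$ is allowed
under {\rm(H3)}. Every optimal control of $(P)$ satisfies \eqref{Nec}.
\end{theorem}

\begin{remark}\label{Rem-B}
Property (B) cannot be omitted. Take $H=\bbr$, $Q=1$, $A(x)=-x$ and
$\nu=\mathcal N(0,\frac12)$. This is the Ornstein--Uhlenbeck process, which is symmetric and
satisfies (H1), (H1)$'$ and (H3). By the Hahn--Banach theorem there is a functional $\ell$ of
norm one on $L^\infty(\bbr)$ such that $\ell(u)=c$ whenever $u=c$ near $+\infty$. Let $\rho=1$,
and let $Bu$ be the constant function $\int u\,d\nu-\ell(u)$.

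On $\Uad$ we have $Bu>-2$, because equality would force $u=-1$ a.e., and then $Bu=0$. On the
other hand, $Bu_n\to-2$ for $u_n(x)={\rm sign}(x-n)$. For $g(x)=x$, which lies in $D(N)$, we get
\[
 \vf^u(t,x)=e^{-t}x+(1-e^{-t})Bu,\qquad \Phi(u)=(T-1+e^{-T})Bu .
\]
So the infimum of $\Phi$ is not attained.
\end{remark}

Section \ref{Sec-KE} proves Proposition \ref{Prop-Energy} and Theorem \ref{Thm-KE}. Section
\ref{Sec-SDE} deduces Theorem \ref{Thm-SDE}, and Section \ref{Sec-App} records some
consequences.

\section{Control of the Kolmogorov equation}\label{Sec-KE}

\subsection{The general case}\ \par
\smallskip
{\bf Proof of Proposition \ref{Prop-Energy}.}
Let $\lambda>r^2$, $\psi\in D(N)$ and $f=(\lambda-N)\psi$. By \eqref{IBP},
\[
 \tfrac12\|\nabla\psi\|^2=(f,\psi)-\lambda\|\psi\|^2\le\|f\|^2/(4\lambda).
\]
Hence the operator $Kf=\la Bu,\nabla(\lambda-N)^{-1}f\ra$ has norm at most
$r/\sqrt{2\lambda}<1$ on $\calh$. Since $\lambda-N^u=(I-K)(\lambda-N)$, the operator
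$\lambda-N^u$ is onto, and the graph norms of $N^u$ and $N$ are equivalent. Moreover,
\begin{align}\label{Garding}
 (N^u\psi,\psi)\le-\tfrac12\|\nabla\psi\|^2+r\|\nabla\psi\|\|\psi\|
 \le-\tfrac14\|\nabla\psi\|^2+r^2\|\psi\|^2 .
\end{align}
So $N^u-r^2$ is m-dissipative, and $N^u$ is a generator. Finally, \eqref{Garding} and the
inequality $2(h,w)\le4\|h\|_{-1}^2+\frac14\|w\|_1^2$ give
\[
 \frac{d}{dt}\|w\|^2+\tfrac14\|\nabla w\|^2\le\big(2r^2+\tfrac14\big)\|w\|^2+4\|h\|_{-1}^2,
\]
and \eqref{Energy} follows from Gronwall's lemma. \hfill$\square$

\medskip
If $g\in D(N)$, each $\vf^u$ has the regularity required in Proposition \ref{Prop-Energy}. For
$u,v\in\Uad$, the difference $w=\vf^u-\vf^v$ then solves
\begin{align}\label{Diff}
 w'=N^vw+\la B(u-v),\nabla\vf^u\ra,\qquad w(0)=0 .
\end{align}
Both parts of Theorem \ref{Thm-KE} come from this equation.

\begin{lemma}\label{Lem-Stab}
Let $u_n,u\in\Uad$ and $\delta_n=Q^{1/2}B(u-u_n)$. Suppose that $\delta_n\to0$ strongly in
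$L^2(H;H,\nu)$, or that $\delta_n\to0$ weakly and {\rm(H3)} holds. Then
$\|\vf^u-\vf^{u_n}\|_T\to0$ for every $g\in\calh$.
\end{lemma}

{\bf Proof.}
By the uniform bound \eqref{Unif}, we may assume $g\in D(N)$. Then \eqref{Energy} and
\eqref{Diff} give
\[
 \|\vf^u-\vf^{u_n}\|_T^2\le C\int_0^T\sigma_n(\vf^u(t))^2dt,\qquad
 \sigma_n(\psi):=\|\la B(u-u_n),\nabla\psi\ra\|_{-1}.
\]
The seminorms $\sigma_n$ satisfy $\sigma_n(\psi)\le2r\|\nabla\psi\|$. By dominated convergence
it is enough to show that $\sigma_n(\psi)\to0$ for each $\psi\in D(N)$, and by density we may
take $\psi\in\FC$.

For such $\psi$ we have $\sigma_n(\psi)=\|h_n\|_{-1}$, where $h_n=\la\delta_n,D\psi\ra$ and
$D\psi$ is bounded. In the first case $\|h_n\|_{-1}\le\|h_n\|\to0$. In the second case
$h_n\to0$ weakly in $\calh$, so $(h_n,f)\to0$ uniformly for $f$ in any relatively compact subset
of $\calh$. By (H3), $\{f\in D(N);\ \|f\|_1\le1\}$ is such a subset. Hence
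$\|h_n\|_{-1}\to0$. \hfill$\square$

\medskip
{\bf Proof of Theorem \ref{Thm-KE}.}
(i) The set $\Uad$ is a closed ball in the dual of the separable space $L^1(H;H,\nu)$. So some
minimizing sequence $u_n$ converges weakly-star to some $u_*\in\Uad$. Lemma \ref{Lem-Stab}
applies under either assumption and gives $\Phi(u_n)\to\Phi(u_*)$. Thus $u_*$ is optimal.

(ii) Let first $g\in D(N)$, and let $h$ be the forcing term in \eqref{Diff}. Duhamel's formula
reads $w(s)=\int_0^sS^v_{s-t}h(t)dt$. Pairing it with $1$ and integrating over $s\in[0,T]$, we
obtain
\begin{align}\label{Incr}
 \Phi(u)-\Phi(v)=\int_0^T\big(\la B(u-v),\nabla\vf^u(t)\ra,\,p^v(t)\big)dt .
\end{align}
Both sides are continuous in $g$ by \eqref{Unif}, so \eqref{Incr} holds for all $g\in\calh$.
Now let $u_*$ be optimal, let $u\in\Uad$, and put $u_n=u_*+\frac1n(u-u_*)\in\Uad$. Then
\[
 0\le n\big(\Phi(u_n)-\Phi(u_*)\big)
 =\int_0^T\big(\la B(u-u_*),\nabla\vf^{u_n}\ra,\,p^{u_*}\big)dt .
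\]
By the first case of Lemma \ref{Lem-Stab}, $\nabla\vf^{u_n}\to\nabla\vf^{u_*}$ in
$L^2(dt\times\nu)$. Letting $n\to\infty$ and applying Fubini's theorem gives \eqref{Nec}.
\hfill$\square$

\subsection{The symmetric case}\label{Sub-Var}
Theorem \ref{Thm-KE} already includes this case. We only check that our $\vf^u$ and $p^u$ agree
with those of \cite{BRZ20}. On $\calv$, put
\[
 \cale^u(\vf,\psi)=\tfrac12(\nabla\vf,\nabla\psi)-(\la Bu,\nabla\vf\ra,\psi).
\]
Polarization of \eqref{IBP} and density give $\cale^u(\vf,\psi)=-(N^u\vf,\psi)$ for
$\vf\in D(N)$ and $\psi\in\calv$. The variational solutions are the elements $\vf,p$ of
$L^2(0,T;\calv)\cap H^1(0,T;\calv')$ with $\vf(0)=g$, $p(T)=0$ and
\[
 (\vf',\psi)=-\cale^u(\vf,\psi),\qquad (p',\psi)=\cale^u(\psi,p)-(1,\psi),
 \qquad\psi\in\calv .
\]
The form $\cale^u$ is bounded, and as in \eqref{Garding} it becomes coercive after adding a
multiple of $(\cdot,\cdot)$. For such forms, Lions' theorem \cite[Chapter 3]{LM72} says that
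these solutions exist, are unique, and depend continuously on the data.

For $g\in D(N)$, the function $\vf^u$ solves the first equation. By continuity, $\vf=\vf^u$ and
$\nabla\vf=\nabla\vf^u$ for all $g\in\calh$. For $\psi\in D(N)$, the second equation gives
$\frac{d}{ds}(S^u_{s-t}\psi,p(s))=-(S^u_{s-t}\psi,1)$. Integrating over $[t,T]$ yields
$p(t)=p^u(t)$.

\section{Control of the stochastic equation}\label{Sec-SDE}

\subsection{The general case}
It remains to show that each control has a solution of the martingale problem, and that the
cost of any such solution is $\Phi(u)$. We begin with the second point.

\begin{lemma}\label{Lem-Ident}
If a process solves the martingale problem for $u$, then its transition semigroup is given by
$S_t^u$.
\end{lemma}

{\bf Proof.}
The bound (a) extends to bounded Borel $f$ by approximation in $L^2(\nu+\nu P_t)$, and then to
Borel $f\in\calh$ by monotone convergence. So $P_t$ is a semigroup on $\calh$, bounded on
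bounded time intervals. Taking expectations in (b) gives
\[
 P_t\psi=\psi+\int_0^tP_sN^u\psi\,ds,\qquad\psi\in\FC .
\]
Hence $P_t$ is strongly continuous, and its generator agrees with $N^u$ on the core $\FC$.
Being closed, this generator extends $N^u$. Since $N^u$ is itself a generator, the two are
equal. \hfill$\square$

\begin{lemma}\label{Lem-Girs}
Suppose that some process has its transition semigroup given by $S_t$. Then the martingale
problem has a solution for every $u\in\Uad$.
\end{lemma}

{\bf Proof.}
Realize the process on the space of $H_0$-valued paths with continuous coordinates, with the
natural filtration $(\scrf_t)$ and the shifts $\theta_t$. Put
\[
 M_i(t)=X_i(t)-X_i(0)-\int_0^ta_i(X(s))ds .
\]
Call $M=(M_i)$ \emph{Brownian} under a given law if these integrals a.s.\ converge absolutely
and, for $s<t$, the increment $M(t)-M(s)$ is independent of $\scrf_s$ and has law
$\gamma_{t-s}=\bigotimes_i\mathcal N(0,q_i(t-s))$.

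By (H1)(ii), $X$ is stationary under $\bbp_\nu=\int\bbp_x\,\nu(dx)$. So the integrals converge
$\bbp_\nu$-a.s., by (H1)(i). The Markov property and the identity
$S_t\psi=\psi+\int_0^tS_sN\psi\,ds$ show that $\psi(X(t))-\int_0^tN\psi(X(s))ds$ is a
$\bbp_\nu$-martingale for $\psi\in\FC$. Applying this to cut-offs of $\la x,e_i\ra$ and
$\la x,e_i\ra\la x,e_j\ra$, we see that the $M_i$ are continuous local martingales with
covariations $\delta_{ij}q_it$ (cf.\ \cite[Proposition 5.4.6]{KS91}). By L\'evy's theorem, $M$
is Brownian under $\bbp_\nu$.

\emph{Starting points.} Let $G$ be the set of $x$ such that $M$ is Brownian under $\bbp_x$. By
path continuity, $G$ is described by countably many equations $\bbe_x\xi=0$, so it is
measurable. Indeed, take for $\xi$ the indicator that some integral diverges, and the variables
$1_\Lambda\,[f(M(t)-M(s))-\gamma_{t-s}(f)]$. Here $s<t$ are rational, $\Lambda$ lies in a
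countable algebra generating $\scrf_s$, and $f$ lies in a countable measure-determining family
of bounded functions. If $M$ is Brownian under $\bbp_\mu$ and $\tau\ge0$, then
\[
 \bbe_{X(\tau)}\xi=\bbe_\mu[\xi\circ\theta_\tau\,|\,\scrf_\tau]=0\qquad\bbp_\mu\text{-a.s.},
\]
because $M(t)\circ\theta_\tau=M(t+\tau)-M(\tau)$. Taking for $\mu$ first $\nu$ and then a point
mass, we get
\begin{align}\label{Good}
 \nu(G)=1,\qquad \bbp_x(X(\tau)\in G)=1\quad\text{for }x\in G,\ \tau\ge0 .
\end{align}

\emph{Change of measure.} Let $b_i=\la Bu,e_i\ra$. Under $\bbp_x$, $x\in G$, define
\[
 L_t=\sum_{i:\,q_i>0}q_i^{-\frac12}\int_0^tb_i(X(s))\,dM_i(s),\qquad
 Z_t=\exp\big(L_t-\tfrac12[L]_t\big).
\]
Since $[L]_t\le r^2t$, the process $Z$ is a martingale and $\bbe_xZ_t^2\le e^{r^2t}$. The usual
step-function approximations of $L_t$ are functionals of the path that do not depend on $x$.
As $x=X(0)$, we can therefore choose one $\scrf_t$-measurable version of $Z_t$ for all $x\in G$.
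Shifting the approximations and using \eqref{Good} gives
\begin{align}\label{Mult}
 Z_{s+t}=Z_s\,(Z_t\circ\theta_s)\qquad\bbp_x\text{-a.s.},\ x\in G .
\end{align}

For $x\in G$, construct a law $\bbq_x$ by the Ionescu Tulcea theorem, joining paths of unit
length so that a piece starting at $y$ has law $Z_1\bbp_y$. By \eqref{Good} and \eqref{Mult},
$\bbq_x=Z_t\bbp_x$ on $\scrf_t$ for every $t$. For $x\notin G$, let $\bbq_x$ be the point mass at
the constant path $x$. For $x\in G$, $\Lambda\in\scrf_s$ and bounded Borel $f$, \eqref{Mult}
gives
\[
 \bbe_x\big[1_\Lambda Z_{s+t}f(X(s+t))\big]
 =\bbe_x\big[1_\Lambda Z_s\,\bbe_{X(s)}[Z_tf(X(t))]\big].
\]
Together with \eqref{Good}, this is the Markov property of $(\bbq_x)_{x\in H_0}$.

On $G$, the new transition semigroup satisfies $(P_t^uf)^2\le e^{r^2t}P_t(f^2)$ by the
Cauchy--Schwarz inequality. Integration against $\nu$ gives (a). By Girsanov's theorem, under
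$\bbq_x$ with $x\in G$, the processes $M_i(t)-q_i^{1/2}\int_0^tb_i(X(s))ds$ are independent
$(\scrf_t)$-Brownian motions with variances $q_it$. It\^o's formula now gives (b).
\hfill$\square$

\subsection{The symmetric case}
Here the uncontrolled process has to be constructed. We use two general facts about a symmetric
Dirichlet form $(\cale,D(\cale))$ on $L^2(E,\nu)$, with $E$ a Polish space. A \emph{nest} is an
increasing sequence of closed sets $E_j$ such that the elements of $D(\cale)$ vanishing a.e.\
outside some $E_j$ are dense in $D(\cale)$.
\begin{enumerate}
\item[(D1)] A sequence of continuous functions that converges in $D(\cale)$ has a subsequence
that converges uniformly on each set of some nest \cite[Proposition III.3.5]{MR92}.
\item[(D2)] Suppose that there is a nest of compact sets, that the continuous elements of
$D(\cale)$ are dense and countably many of them separate points, and that $\cale(f,h)=0$
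whenever $fh=0$. Then the semigroup of $\cale$ gives the transition semigroup of a Markov process
on $E$ whose paths are continuous up to the lifetime $\zeta$
\cite[Theorems IV.3.5 and V.1.11]{MR92}.
\end{enumerate}

\begin{lemma}\label{Lem-Sym}
In the symmetric case, some process has its transition semigroup given by $S_t$.
\end{lemma}

{\bf Proof.}
Consider the closed form $\cale(f,h)=\frac12(\nabla f,\nabla h)$ with domain $\calv$, on
$E=H_0$. Its generator extends $N$ and hence equals $N$. For $\chi\in C_b^2(\bbr)$, the chain
rule $\nabla\chi(f)=\chi'(f)\nabla f$ passes from $\FC$ to $\calv$, so $\cale$ is a Dirichlet
form. Take $\chi(s)=\varepsilon\arctan(s/\varepsilon)$ and let $\varepsilon\to0$. Since $\nabla$
is closed, we find $1_{\{f=0\}}\nabla f=0$. Thus $\cale(f,h)=0$ if $fh=0$. The space $\FC$ is
dense in $\calv$ and contains the separating functions $\arctan\la\cdot,e_i\ra$.

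The compact nest comes from the argument of R\"ockner and Schmuland \cite{RS92}. A bounded
$1$-Lipschitz function $f$ on $H$ lies in $\calv$, with $\|\nabla f\|^2\le\sup_iq_i$. Indeed,
projection onto finitely many coordinates and mollification give $1$-Lipschitz functions in
$\FC$ that tend to $f$ boundedly and pointwise. Let $\{y_j\}$ be dense in $H$, and put
\[
 d_n(x)=1\wedge\min_{j\le n}|x-y_j|_H .
\]
These functions are bounded in $\calv$ and decrease to $0$ pointwise, so they tend to $0$ weakly
in $\calv$. By Mazur's lemma, some convex combinations $f_k$ of $\{d_n;\ n\ge k\}$ tend to $0$
in $\calv$. They also tend to $0$ pointwise, and by (D1) a subsequence does so uniformly on each
set $E_j$ of a nest. Each $f_k$ dominates some $d_n$, so $d_n\to0$ uniformly on $E_j$. Hence the
closed set $E_j$ is totally bounded, and thus compact.

Now (D2) applies. Since $S_t1=1$, the set $\{x;\ \bbp_x(\zeta=\infty)=1\}$ has full measure. By
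the Markov property, a path started in this set lies in it a.s.\ at each fixed time. Assigning
constant paths to all other starting points gives the required process. \hfill$\square$

\medskip
{\bf Proof of Theorem \ref{Thm-SDE}.}
There is a process whose transition semigroup is given by $S_t$. This follows from Lemma
\ref{Lem-Ident} under (H1)$'$, and from Lemma \ref{Lem-Sym} in the symmetric case. By Lemma
\ref{Lem-Girs}, the martingale problem has a solution for each $u\in\Uad$. By Lemma
\ref{Lem-Ident}, every solution has its transition semigroup given by $S^u_t$. With the Markov
property and the continuity of the coordinates, this determines the finite dimensional
distributions for $\nu$-a.e.\ $x$. It also gives
\[
 \int_0^T\!\!\int_H\bbe_x\,g(X^u(t))\,\nu(dx)dt=\int_0^T(S_t^ug,1)\,dt=\Phi(u).
\]
So $(P)$ and $(P^*)$ minimize the same function over the same set, and Theorem \ref{Thm-KE}
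gives the remaining assertions. \hfill$\square$

\section{Applications}\label{Sec-App}

\subsection{Discontinuous and terminal costs}
Singular dissipative equations, reaction-diffusion equations and porous media equations are
treated in \cite[Section 5]{BRZ20}, for $g\in D(N)$ unless $N$ is symmetric. Whenever such an
equation satisfies the hypotheses of Theorem \ref{Thm-SDE}, any $g\in L^2(H,\nu)$ may be used.
For instance, $g=1_\Gamma$ gives a feedback that minimizes the mean time spent in a Borel set
$\Gamma$. The convergence in Lemma \ref{Lem-Stab} is uniform in time, so the terminal cost
$\int_H\bbe_x\,g(X^u(T))\,\nu(dx)$ also attains its minimum.

\subsection{The form of the optimal feedback}
Let $B=Id$, let $u_*$ be optimal, and put $\eta=\int_0^Tp^{u_*}\nabla\vf^{u_*}dt$. In
\eqref{Nec}, choose $u=-\rho\,\eta/|\eta|_H$ where $\eta\ne0$, and $u=0$ elsewhere. This gives
$\int_H(\rho|\eta|_H+\la u_*,\eta\ra)\,d\nu\le0$. The integrand is nonnegative, so
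\[
 u_*=-\rho\,\frac{\eta}{|\eta|_H}\qquad\nu\text{-a.e.\ on }\{\eta\ne0\},
\]
with no symmetry assumption on $N$.

\end{document}
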